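# A fifteen-parameter description of fermion masses and mixing in SO(10) with exact μ-τ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renormalizable SO(10) with $10+\overline{126}+120$ Higgs fields and real, μ-τ symmetric Yukawa couplings conserves CP when its Dirac mass matrices are Hermitian. Joshipura, Kodrani and Patel therefore broke the symmetry explicitly and fitted the fermion spectrum with 16 parameters. We show that the explicit breaking is unnecessary. If two doublet vevs of the 120 are real and two are imaginary, CP is violated for both quarks and leptons, and only 15 parameters remain. We give an explicit type-I seesaw solution. It reproduces the three down-type masses to better than 10% and all other measured masses and mixing parameters within their allowed ranges. It has $\sin^2\theta_{23}=0.50$, $\cos\delta_{PMNS}=-0.36$ and $\sum m_\nu=65$ meV. We also show that the published type-I solution of the 16-parameter model has a CKM phase of $123^\circ$ and is excluded. We replace it by a new solution, which agrees with present data if the down-type masses receive one common threshold correction.

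## I. Introduction

Two ideas are often used to reduce the number of flavour parameters. One is the μ-τ symmetry [1], together with its CP-conjugating version [2], which was suggested by the large atmospheric angle. The other is renormalizable SO(10), in which all fermion masses come from at most three Yukawa matrices.

Such models can be compared by the number of continuous parameters they need for the 18 measured masses and mixing parameters. We always include the neutrino mass scale in this count. The $10+\overline{126}$ model needs 19 [3]. Adding a 120 and imposing parity gives Hermitian matrices with 18 in the type-I case [4]. Grimus and Kühböck combined real couplings, complex vevs and a $Z_2$ equivalent to μ-τ exchange, and used 21 [5]. Joshipura, Kodrani and Patel (JKP) imposed both μ-τ symmetry and Hermiticity [6]. This leaves 15 parameters but makes the CKM matrix real, so they added a sixteenth that breaks the symmetry explicitly.

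Later work includes updated fits [7], a classification of the possible flavour symmetries [8] and a 21-parameter model of spontaneous CP violation [9]. The recent universal two-zero texture uses 16 parameters and needs both types of seesaw [10]. We know of no realistic fit with this Yukawa sector that uses fewer than 16.

Here we obtain one with 15 parameters and exactly symmetric couplings. It is a special case of the model of Ref. [5], with all phases fixed to multiples of $\pi/2$. It is well known that real and imaginary matrix elements can account for the CKM phase [11]. The new result is that this mechanism fits within the symmetric SO(10) mass relations, and that the neutrino sector then works with just one further dimensionless parameter. We also re-examine the JKP model itself.

Section II defines both models and gives a parametrization suited to solving them. Section III presents the solutions, and Section IV is a summary. No computer minimization was used. The Appendix contains the matrices and eigenvectors needed to check the solutions by multiplication.

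## II. CP violation with μ-τ symmetric couplings

In the notation of Ref. [6], with mass terms $\bar f_LM_ff_R$,

$$
\begin{aligned}
M_d&=H+F+iG, & M_u&=rH+sF+itG,\\
M_l&=H-3F+ipG, & M_D&=rH-3sF+iqG,\\
M_R&=F/r_R, & \mathcal M_\nu&=-r_R\,M_DF^{-1}M_D^T .
\end{aligned}\tag{1}
$$

We assume type-I dominance. The matrices $H,F$ are real symmetric, $G$ is real antisymmetric, and $r,s,q,r_R$ are real. If $S$ exchanges the second and third generations, μ-τ symmetry requires

$$SHS=H,\qquad SFS=F,\qquad SGS=-G .\tag{2}$$

After a rotation that sets $h_{12}=0$, these matrices contain $3+4+2$ parameters. With $r,s,t,p,q,r_R$ the total is 15. We consider two cases.

**(A)** Eq. (2) is exact, and $t$ and $p$ are purely imaginary. This case has 15 parameters.

**(B)** $t$ and $p$ are real, and $h_{22}\ne h_{33}$. This is the 16-parameter JKP model.

The 120 contains four independent neutral doublet vevs [8], so (A) is a choice of vacuum. In it, $M_u$ and $M_l$ are real, while $M_d$, $M_D$ and $\mathcal M_\nu$ obey $SMS=M^*$. Each matrix has a CP symmetry, but the two members of each weak doublet have different ones. As in the fits of Refs. [4–6], the vevs are assumed and not derived from a potential.

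### A. Parametrization

Let $e_\pm=(0,1,\pm1)^T/\sqrt2$. Let $f_2,f_3$ be a real orthonormal basis of the plane orthogonal to $e_-$, chosen to diagonalize $H+F$ in that plane. Define the unitary matrices

$$W=(ie_-,f_2,f_3),\qquad P=\mathrm{diag}(i,1,1).$$

Introduce

$$
\mathcal D=\begin{pmatrix}d_{11}&0&0\\0&d_{22}&0\\0&0&1\end{pmatrix},\quad
\mathcal U=\begin{pmatrix}u_{11}&0&0\\0&u_{22}&u_{23}\\0&u_{23}&1\end{pmatrix},\quad
\Gamma=\begin{pmatrix}0&g^T\\ g&0\end{pmatrix},\quad
E=i\epsilon\begin{pmatrix}0&-n^T\\ n&0\end{pmatrix},
$$

where $g=(g_2,g_3)^T$, the unit vector $n$ and all other parameters are real. For real $X$ and $b$, put

$$\mathcal L=X\mathcal D+(1-X)\,\mathcal U,\qquad \Phi=b\mathcal D-\mathcal L,\qquad k=\frac{3b}{X-b}.\tag{3}$$

In terms of two mass scales $m_L$ and $m_U$, we write the original parameters as

$$
W^\dagger HW=m_L\Big(\frac{3b\mathcal D+\mathcal L}{4}+bE\Big),\qquad
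W^\dagger FW=\frac{m_L}{4}\Phi,\qquad W^\dagger iG\,W=b\,m_L\Gamma,
$$

$$
r=\frac{m_U}{m_L}\frac{X-b}{b(X-1)},\quad s=r\,\frac{X+3b}{X-b},\quad
t=\frac{m_U\hat t}{b\,m_L},\quad p=\frac{\hat p}{b},\quad q=\frac{r\hat q}{b}.\tag{4}
$$

The first column of $W$ is imaginary and odd under $S$, while the other two are real and even. Hence $H,F,G$ are real, and Eq. (2) holds when $\epsilon=0$.

In case (B), $n$ represents $e_+$. We take it to be the eigenvector with the larger eigenvalue of the lower $2\times2$ block of $3b\mathcal D+\mathcal L$. Then $h_{12}=h_{13}=0$ and $h_{22}-h_{33}=2b\,m_L\epsilon$, as in Ref. [6].

Substituting Eq. (4) into Eq. (1) gives

$$
\begin{aligned}
W^\dagger M_dW&=b\,m_L\hat M_d, & \hat M_d&=\mathcal D+\Gamma+E,\\
W^\dagger M_uW&=m_U\hat M_u, & \hat M_u&=\mathcal U+\hat t\,\Gamma+\tfrac{X-b}{X-1}E,\\
W^\dagger M_lW&=m_L\hat M_l, & \hat M_l&=\mathcal L+\hat p\,\Gamma+bE,\\
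W^\dagger M_DW&=r\,m_L\hat M_D, & \hat M_D&=\mathcal L-k\Phi+\hat q\,\Gamma+bE .
\end{aligned}\tag{5}
$$

Since $W^*=WP^2$, the seesaw formula becomes

$$W^\dagger\mathcal M_\nu W^*=4r_Rr^2m_L\,N,\qquad N=-\hat M_D\,\Phi^{-1}P^2\,\hat M_D^T .\tag{6}$$

The scales $m_U,m_L,r_R$ are fixed by $m_t,m_\tau,\Delta m^2_{31}$. This leaves 12 dimensionless parameters in (A) and 13 in (B).

### B. Mixing matrices and charged leptons in case (A)

For $\epsilon=0$ and real $\hat t,\hat p$, all matrices in Eqs. (5) and (6) are real. This is the CP conservation found by JKP.

In case (A), $\hat M_d$ and $N$ are still real symmetric. For $\hat M_u$ and $\hat M_l$ we use the identity

$$
\begin{pmatrix}a&\pm i c\,g^T\\ \pm i c\,g&A\end{pmatrix}
=P^{\pm1}\begin{pmatrix}-a&c\,g^T\\ c\,g&A\end{pmatrix}P^{\pm1}.\tag{7}
$$

Call the real symmetric matrices on the right $\tilde M_u$ and $\tilde M_l$. Let the real orthogonal matrices $O_u,O_d,O_l,O_\nu$ diagonalize $\tilde M_u,\hat M_d,\tilde M_l,N$. For $\hat t=-i|\hat t|$ and $\hat p=i|\hat p|$,

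$$V_{CKM}=O_u^TP\,O_d,\qquad U_{PMNS}=O_l^TP^*O_\nu ,\tag{8}$$

up to column phases that make the neutrino masses positive. The factor $P$ is the only source of CP violation. Reversing the sign of $\hat p$ reverses the leptonic phases and changes nothing else.

The quark matrices contain ten parameters, as many as there are quark observables. Once they are fixed, the charged lepton problem is algebraic. Put $x=m_LX$, $y=m_L(1-X)$ and $w=m_L^2|\hat p|^2$. Let $\ell=-(xd_{11}+yu_{11})$, and let $A$ be the lower block of $x\mathcal D+y\,\mathcal U$. Then $m_L\tilde M_l$ has eigenvalues $\lambda_i=\pm m_e,\pm m_\mu,\pm m_\tau$ if and only if

$$
\begin{aligned}
\ell+\mathrm{tr}A&=\textstyle\sum_i\lambda_i,\\
\ell^2+\mathrm{tr}A^2+2w\,g^Tg&=\textstyle\sum_i\lambda_i^2,\\
\ell\det A-w\,g^T(\mathrm{adj}A)\,g&=\lambda_1\lambda_2\lambda_3 .
\end{aligned}\tag{9}
$$

The first equation makes $y$ linear in $x$, and the second makes $w$ quadratic in $x$. The third is then a cubic in $x$, whose real roots with $w>0$ are the solutions.

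Generically, therefore, the charged fermions fix everything except $\hat q$ and $r_R$, up to discrete choices. The three lepton angles, the leptonic phases and the neutrino mass ratios all depend on the single number $\hat q$.

## III. Fermion spectrum with exact and with broken μ-τ symmetry

Our charged fermion inputs refer to the MSSM at $2\times10^{16}$ GeV, with $\tan\beta=10$, superpartners at 10 TeV and no threshold corrections. Ref. [12] gives

$$y_\tau/y_b=1.330(13),\qquad y_\mu/y_s=4.31(6),\qquad y_\mu y_d/(y_sy_e)=10.58(11).$$

We take the practically scale-independent quantities $m_u/m_c$, $m_e/m_\mu$, $|V_{us}|$, $|V_{ub}/V_{cb}|$ and $\delta_{CKM}$ from the same work.

The remaining ratios are estimated from its $M_Z$ values by one-loop scaling. The tau Yukawa coupling lowers $m_\mu/m_\tau$ by 0.4%, to 0.0586. Then $m_s/m_b=0.0181$, which is $\xi=0.964$ times its value at $M_Z$. The element $|V_{cb}|$ scales by $\xi$. The ratio $m_c/m_t$ scales by $\xi^3e^{-6I}$, where $I=\int y_t^2\,d\ln\mu/16\pi^2\simeq0.022$ between $M_Z$ and 10 TeV. We assign these last two estimates errors of about 2% and 3%.

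For neutrinos we use the JUNO values of $\theta_{12}$, $\Delta m^2_{21}$ and $\Delta m^2_{31}=2.509\times10^{-3}\,\mathrm{eV}^2$, and the NuFIT 6.1 value of $\theta_{13}$, as collected in Ref. [10]. The octant of $\theta_{23}$ is unsettled [13, 14], so we compare it with the $3\sigma$ range of Ref. [13]. As in Ref. [6], we neglect the running of the neutrino mass ratios and angles.

Table I defines the two solutions, and Table II lists the observables that follow from Eqs. (3), (5) and (6). Dirac phases are extracted from

$$|V_{31}|^2=s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2-2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta\tag{10}$$

together with the sign of $\mathrm{Im}(V_{12}V_{23}V_{13}^*V_{22}^*)$, which fixes the quadrant.

**Table I.** Parameters of the two solutions. The entries are to be read as exact.

| Parameter | A | B |
|---|---|---|
| $d_{11}$ | $-2.44\times10^{-4}$ | $8.26\times10^{-4}$ |
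| $d_{22}$ | 0.01649 | 0.016385 |
| $g_2$ | 0.003746 | 0.005444 |
| $g_3$ | −0.00021 | −0.00394 |
| $u_{11}$ | $2.805\times10^{-5}$ | $-4.045\times10^{-5}$ |
| $u_{22}$ | −0.00123 | −0.001215 |
| $u_{23}$ | 0.0407 | 0.0405 |
| $\hat t$ | $-0.0675\,i$ | −0.0515 |
| $X$ | 6.8 | 4.46 |
| $\hat p$ | $3.1447\,i$ | 2.8587 |
| $b$ | 0.7574 | 0.6358 |
| $\hat q$ | 10.47 | 63.5 |
| $\epsilon$ | – | −0.00275 |

**Table II.** Inputs and results. The quoted errors do not include threshold uncertainties.

| Quantity | Input | A | B |
|---|---|---|---|
| $m_u/m_c$ | 0.00198(5) | 0.00198 | 0.00198 |
| $m_c/m_t$ | 0.0029(1) | 0.00290 | 0.00290 |
| $m_e/m_\mu$ | 0.00475 | 0.00475 | 0.00475 |
| $m_\mu/m_\tau$ | 0.0586 | 0.0586 | 0.0586 |
| $m_d/m_s$ | 0.0502(5) | 0.0604 | 0.0504 |
| $m_s/m_b$ | 0.0181(3) | 0.0173 | 0.0181 |
| $m_b/m_\tau$ | 0.752(7) | 0.715 | 0.623 |
| $\lvert V_{us}\rvert$ | 0.2251(8) | 0.2251 | 0.2246 |
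| $\lvert V_{cb}\rvert$ | 0.0404(8) | 0.0404 | 0.0404 |
| $\lvert V_{ub}/V_{cb}\rvert$ | 0.0882(21) | 0.0881 | 0.0882 |
| $\delta_{CKM}$ | $65.3^\circ\pm1.3^\circ$ | $65.3^\circ$ | $64.4^\circ$ |
| $\Delta m^2_{21}/\Delta m^2_{31}$ | 0.02945(44) | 0.02956 | 0.02961 |
| $\sin^2\theta_{12}$ | 0.3036(64) | 0.304 | 0.310 |
| $\sin^2\theta_{13}$ | 0.02249(57) | 0.02266 | 0.02307 |
| $\sin^2\theta_{23}$ | 0.43–0.60 | 0.502 | 0.567 |
| $\delta_{PMNS}$ | – | $249^\circ$ | $180^\circ$ |
| $m_1,m_2,m_3$ (meV) | – | 4.9, 9.9, 50.3 | 1.6, 8.8, 50.1 |
| $m_{\beta\beta}$ (meV) | – | 1.4 | 2.6 |

### A. Exact symmetry: fifteen parameters

In solution A the masses $m_d,m_s,m_b$ differ from their inputs by $+9.3\%$, $-9.2\%$ and $-4.9\%$. These are the quark masses that receive $\tan\beta$-enhanced threshold corrections. With a 10% uncertainty on each of them and the errors of Table II elsewhere, the 17 measured quantities other than $\theta_{23}$ give

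$$\chi^2=2.1 .$$

For comparison, the uncertainties allowed on these three masses were about 40%, 27% and 10% in Ref. [6], and 30%, 30% and 10% in Ref. [9]. Ref. [10] holds them at their central values.

The large atmospheric angle arises as follows. Work in the eigenbasis of the lower block of $\mathcal L$, with eigenvalues $l_\mu,l_\tau$, and let $\Delta$ be the determinant of the lower block of $\Phi$. Eq. (6) gives

$$
\begin{aligned}
N_{\tau\tau}&=\frac{\hat q^2g_\tau^2}{\Phi_{11}}-\frac{l_\tau^2\,\Phi_{\mu\mu}}{\Delta}+2k\,l_\tau-k^2\Phi_{\tau\tau},\\
N_{\mu\tau}&=\frac{\hat q^2g_\mu g_\tau}{\Phi_{11}}+\Phi_{\mu\tau}\Big(\frac{l_\mu l_\tau}{\Delta}-k^2\Big).
\end{aligned}\tag{11}
$$

The $l_\tau^2$ term would normally dominate and make the mixing small. However,

$$\Phi_{\mu\mu}=b\,(d_{22}\cos^2\vartheta+\sin^2\vartheta)-l_\mu ,$$

where $\vartheta$ is the angle between the eigenbases of $\mathcal L$ and $\mathcal D$. On our root of Eq. (9), $|\vartheta|=14.1^\circ$, and $\Phi_{\mu\mu}=0.0567-0.0600$ nearly vanishes. Related cancellations occur in the minimal model [15]. The μ-τ odd right-handed neutrino then supplies an $N_{\mu\mu}$ comparable to $N_{\mu\tau}$ and $N_{\tau\tau}$.

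The following features should be noted.

- **Atmospheric angle.** We selected this root because it allows large mixing. After that choice, no continuous parameter was adjusted to obtain $\sin^2\theta_{23}=0.502$.
- **Leptonic CP violation.** The phase is large, with $\cos\delta_{PMNS}=-0.36$. The two signs of $\hat p$ give $249^\circ$ and $111^\circ$. The first is allowed by the global fit of Ref. [13].
- **The ratio $m_d/m_s$.** It is 20% too high, although it is measured to 1%. A flavour-universal threshold cannot repair this. Agreement at experimental precision requires generation-dependent corrections, including about 0.16 MeV on $m_d$ at the GUT scale, or $10^{-5}$ in its Yukawa coupling.
- **Seesaw scale.** Taking $m_t=82.4$ GeV and $m_\tau=1.292$ GeV [6], we find $r=93$, $s=139$ and $r_R=7.9\times10^{-16}$. The heavy neutrino masses are $6\times10^{11}$, $3\times10^{13}$ and $1.6\times10^{14}$ GeV. In the normalization of Ref. [8], the $B-L$ vev is $v_R=v_u^{126}/(s\,r_R)$, which cannot exceed $1.6\times10^{15}$ GeV. This is an order of magnitude below the unification scale, and we have not studied the effect on gauge coupling unification.

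### B. Broken symmetry: sixteen parameters

We first examine the published type-I solution. In the basis $(ie_-,(1,0,0)^T,e_+)$, the quark matrices printed in the Appendix of Ref. [6] become, in MeV,

$$
M_d=\begin{pmatrix}-0.0855&-3.956&-3.214-2.502i\\ \cdot&19.302&29.550\\ \cdot&\cdot&1049.71\end{pmatrix},\quad
M_u=\begin{pmatrix}-0.8&-4.24&-3.44-209.6i\\ \cdot&127.97&5276.8\\ \cdot&\cdot&82371.8\end{pmatrix}.
$$

The omitted entries follow from Hermiticity. The down and top eigenvectors, with eigenvalues $-0.874$ and $8.271\times10^4$, are

$$
\begin{aligned}
v_d&=(0.9806,\;0.19595+0.00357i,\;-0.00251-0.00244i),\\
v_t&=(-0.00004-0.00253i,\;0.06377,\;0.99796).
\end{aligned}
$$

Thus $|V_{td}|=|v_t^\dagger v_d|=0.00995$. With the fitted values $s_{12}=0.2243$, $s_{23}=0.03514$ and $s_{13}=0.00322$, Eq. (10) gives

$$\cos\delta_{CKM}=-0.55,\qquad |\delta_{CKM}|=123^\circ .\tag{12}$$

The reported pull corresponds to $58^\circ$, which has nearly the same sine but would require $|V_{td}|=0.0068$. The printed solution is therefore excluded by quark data alone. Its value $\sin^2\theta_{13}=0.0135$ has also since been ruled out.

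Solution B shows that the model itself survives. It has the following properties.

- **Quality of the fit.** Apart from $m_b/m_\tau$, every quantity with a quoted error in Table II, including $m_d/m_s$, lies within $1.1\sigma$. Their total $\chi^2$ is 3.1. These small pulls were chosen in the direction that lowers $\theta_{23}$.
- **Threshold correction.** All three down-type masses are lower than the inputs by the same factor $1/(1+\eta)$, with $\eta=0.21$. For squarks and gluinos of common mass $M$, the gluino loop gives a universal correction $\eta\simeq(\alpha_s/3\pi)(\mu/M)\tan\beta$ [16]. The solution thus needs the rather large ratio $\mu/M\simeq2.7$.
- **Lepton mixing.** The μ-τ odd right-handed neutrino dominates the seesaw, as in single right-handed neutrino dominance [17]. The atmospheric angle is then set mainly by the direction of $g$, which is $(g_\mu,g_\tau)=(4.81,-4.70)\times10^{-3}$. The resulting upper octant and $\delta_{PMNS}=180^\circ$ may be compared with Ref. [14], which mildly prefers the upper octant and has a best fit of $1.08\pi$.
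- **Symmetry breaking and seesaw scale.** The breaking is small, with $|h_{22}-h_{33}|/(h_{22}+h_{33})=0.0048$. We find $r=113$, $s=188$ and $r_R=1.5\times10^{-17}$. Then $v_R=2\times10^{16}$ GeV corresponds to $v_u^{126}=56$ GeV, so no intermediate $B-L$ scale is needed.

In both of our solutions, and in the type-I solution of Ref. [6], the μ-τ odd state is mostly the first generation. The near-maximal atmospheric angle therefore comes from the quark-lepton mass relations, and is not protected by the symmetry.

The solutions above establish existence. We have not shown that they are unique or that they minimize $\chi^2$. The last rows of Table II are values at these points and not confidence intervals.

## IV. Summary

Explicit μ-τ breaking is not needed for realistic CP violation in SO(10) with real Yukawa couplings. A discrete change in the phases of two vevs of the 120 suffices and leaves 15 continuous parameters. This is one fewer than in the most economical earlier fits of this Yukawa sector known to us.

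The resulting solution accommodates present neutrino data with a 10% tolerance on the down-type masses. It gives a nearly maximal atmospheric angle and large leptonic CP violation. Its weak points are the high value of $m_d/m_s$, a $B-L$ scale below the unification scale, and a pattern of vev phases that remains to be derived.

For the 16-parameter model, the published type-I solution has its CKM phase in the wrong quadrant. The new solution given here corrects this, reproduces $\theta_{13}$ and keeps $B-L$ breaking at the GUT scale, at the cost of a 21% universal threshold correction. Measurements of $\theta_{23}$ and $\delta_{PMNS}$ can distinguish the two solutions.

## Appendix: Mass matrices and eigenvectors

Each eigenvalue below is followed by its normalized eigenvector. Masses are proportional to the moduli of the eigenvalues.

### Solution A

Eqs. (5) and (7) give the real symmetric matrices

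$$
\hat M_d=\begin{pmatrix}-0.000244&0.003746&-0.00021\\ \cdot&0.01649&0\\ \cdot&\cdot&1\end{pmatrix},\quad
\tilde M_l=\begin{pmatrix}0.00182189&0.01178005&-0.00066039\\ \cdot&0.119266&-0.23606\\ \cdot&\cdot&1\end{pmatrix},
$$

$$
\tilde M_u=\begin{pmatrix}-2.805\times10^{-5}&2.52855\times10^{-4}&-1.4175\times10^{-5}\\ \cdot&-0.00123&0.0407\\ \cdot&\cdot&1\end{pmatrix}.
$$

With $k=0.376030$,

$$
\Phi=\begin{pmatrix}0.00163708&0&0\\ \cdot&-0.1067765&0.23606\\ \cdot&\cdot&-0.2426\end{pmatrix},\quad
\hat M_D=\begin{pmatrix}-0.0024375&0.0392206&-0.0021987\\ \cdot&0.159417&-0.324826\\ \cdot&\cdot&1.091225\end{pmatrix},
$$

$$
N=\begin{pmatrix}-0.00754&-0.00820&-0.22894\\ \cdot&1.17492&-0.57453\\ \cdot&\cdot&0.49266\end{pmatrix}.
$$

| State | Eigenvalue | Eigenvector |
|---|---|---|
| $d$ | −0.00104433 | (0.97793, −0.20892, 0.000205) |
| $s$ | 0.0172903 | (0.20892, 0.97793, 0.000045) |
| $b$ | 1.000000 | (−0.000210, −0.000001, 1.00000) |
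| $u$ | $-5.754\times10^{-6}$ | (0.99615, 0.08764, −0.003553) |
| $c$ | −0.00290403 | (−0.08771, 0.99533, −0.040394) |
| $t$ | 1.001652 | (−0.000004, 0.040550, 0.99918) |
| $e$ | −0.00029470 | (0.98298, −0.17895, −0.04158) |
| $\mu$ | 0.0620906 | (0.18369, 0.95323, 0.24004) |
| $\tau$ | 1.059292 | (−0.00332, −0.24360, 0.96987) |
| $\nu_1$ | −0.14645 | (0.83701, 0.22254, 0.49989) |
| $\nu_2$ | 0.29695 | (−0.54254, 0.45642, 0.70522) |
| $\nu_3$ | 1.50953 | (0.07121, 0.86148, −0.50277) |

Eq. (8) then gives

$$V_{us}=0.08570+0.20812i,\quad |V_{ub}|=0.003559,\quad |V_{cb}|=0.04039,\quad |V_{td}|=0.008267,$$

$$U_{e2}=-0.1110+0.5333i,\quad U_{e3}=-0.1333-0.0700i,\quad U_{\mu3}=0.7005-0.0131i,\quad |U_{\tau1}|=0.4306 .$$

### Solution B

Here $n=(-0.049880,\,0.998755)^T$ and $k=0.498771$. The four Hermitian matrices of Eq. (5) have the following entries.

| Entry | $\hat M_d$ | $\hat M_u$ | $\hat M_l$ | $\hat M_D$ |
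|---|---|---|---|---|
| $10^3M_{11}$ | 0.826 | −0.04045 | 3.82392 | 5.46924 |
| $10^3M_{21}$ | $5.444+0.1372i$ | $-0.28037+0.15161i$ | $15.5628+0.0872i$ | $345.694+0.087i$ |
| $10^3M_{31}$ | $-3.94-2.7466i$ | $0.20291-3.03568i$ | $-11.2633-1.7463i$ | $-250.190-1.746i$ |
| $M_{22}$ | 0.016385 | −0.001215 | 0.077281 | 0.110631 |
| $M_{23}$ | 0 | 0.0405 | −0.14013 | −0.210023 |
| $M_{33}$ | 1 | 1 | 1 | 1.181652 |

The symmetric matrices $\Phi$ and $N$ are

$$
\Phi=\begin{pmatrix}-0.00329875&0&0\\ \cdot&-0.06686342&0.14013\\ \cdot&\cdot&-0.3642\end{pmatrix},
$$

$$
N=\begin{pmatrix}4.968+0.020i&0.146&4.316+0.020i\\ \cdot&-36.037-0.018i&26.101+0.190i\\ \cdot&\cdot&-10.518-0.265i\end{pmatrix}.
$$

The neutrino vectors below satisfy $Nv^*=\lambda v$.

| State | Eigenvalue | Eigenvector |
|---|---|---|
| $d$ | −0.00091160 | $(0.95383,\ -0.30021-0.00756i,\ 0.003755+0.002617i)$ |
| $s$ | 0.0180995 | $(0.30030,\ 0.95354+0.02403i,\ 0.001205+0.000840i)$ |
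| $b$ | 1.000023 | $(-0.003943+0.002749i,\ -0.000022+0.000015i,\ 0.99999)$ |
| $u$ | $5.75\times10^{-6}$ | $(0.99044,\ -0.09991+0.09505i,\ 0.003845-0.000843i)$ |
| $c$ | −0.0029060 | $(0.09998+0.09500i,\ 0.98963+0.00001i,\ -0.040271+0.000283i)$ |
| $t$ | 1.001645 | $(0.000191+0.003022i,\ 0.040351,\ 0.99918)$ |
| $e$ | 0.00028404 | $(0.97129,\ -0.23682+0.00267i,\ -0.02225+0.00207i)$ |
| $\mu$ | 0.059829 | $(0.23751,\ 0.96028-0.01197i,\ 0.14597-0.00134i)$ |
| $\tau$ | 1.020992 | $(-0.01320+0.00171i,\ -0.14708+0.00003i,\ 0.98904)$ |
| $\nu_1$ | 1.659 | $(-0.7399+0.0005i,\ 0.3810-0.0040i,\ 0.5544-0.0015i)$ |
| $\nu_2$ | 9.166 | $(0.6717+0.0017i,\ 0.3721-0.0035i,\ 0.6407+0.0008i)$ |
| $\nu_3$ | −52.41 | $(0.0378-0.0002i,\ 0.8464-0.0001i,\ -0.5312-0.0049i)$ |

The mixing elements are the Hermitian scalar products of these vectors:

$$|V_{us}|=0.2246,\quad |V_{ub}|=0.003566,\quad |V_{cb}|=0.04043,\quad |V_{td}|=0.008200,$$

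$$|U_{e2}|=0.5500,\quad |U_{e3}|=0.1519,\quad |U_{\mu3}|=0.7442,\quad |U_{\mu1}|=0.2711 .$$
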